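\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\p}{\partial}
\newcommand{\db}{\partial_{\bar\lambda}}
\newcommand{\lesa}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The Monopole equation with distributional data]{Global well-posedness for the space-time Monopole equation with distributional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bournaveas and Candy proved that the space-time Monopole equation is locally well-posed in $H^s(\RR^2)$ for $s>\frac14$. We prove that, for a compact gauge group and modulo gauge transforms, it is globally well-posed for arbitrary data in the negative order H\"older spaces $C^s(\RR^2)$, $s>-\frac12$. This fails at $s=-\frac12$. The result covers randomised $H^s$ data up to half a derivative below scaling. For Gaussian data in this range the solution almost surely keeps the regularity of its data for all time.
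\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset U(n)$ be a compact connected Lie group with Lie algebra $\mathfrak g$. The space-time Monopole equation $F_A=\ast D_A\phi$ is a system for a connection $A$ and a Higgs field $\phi$ on $\RR^{1+2}$, both with values in $\mathfrak g$. If $D_\mu=\p_\mu+A_\mu$, $F_{\mu\nu}=[D_\mu,D_\nu]$ and $D_\mu\phi=[D_\mu,\phi]$, it reads
\begin{equation}\label{mono}
D_0\phi=-F_{12},\qquad F_{01}=D_2\phi,\qquad F_{02}=-D_1\phi .
\end{equation}
It is invariant under the gauge transforms $(A,\phi)\mapsto(UAU^{-1}-dU\,U^{-1},U\phi U^{-1})$, and its scaling preserves the $L^2$ norm of the data
$$f=(a_1,a_2,\phi_0)=(A_1,A_2,\phi)|_{t=0}.$$

The equation is a completely integrable system due to Ward \cite{Ward}. Inverse scattering gives global solutions from regular decaying data which are small \cite{DTU,FI}, or which satisfy hypotheses on their scattering data \cite{Wu}. For rough data the known results are local in time. Czubak \cite{Czubak} treated small data in $H^s$, $s>\frac14$, in the Coulomb gauge, and Bournaveas and Candy \cite{BC} treated large data with the same regularity in the Lorenz gauge. They identified $\frac14$ as the limit of the null form method, and suggested that the further structure of \eqref{mono} might allow one to go lower. Tesfahun \cite{Tesfahun} came close to scaling in Fourier--Lebesgue spaces. For related wave equations with null forms, Chanillo, Czubak, Mendelson, Nahmod and Staffilani \cite{CCMNS} randomised data of critical regularity and showed that each Picard iterate is almost surely bounded. All of these results require locally square integrable data.

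In this article we solve \eqref{mono} globally for data which are only distributions. We first fix the gauge. For $\lambda$ in the closure of the unit disc $\DD\subset\CC=\RR^2$, let
$$v=(v_1,v_2)=\frac{2\lambda}{1+|\lambda|^2},\qquad v_3=\frac{1-|\lambda|^2}{1+|\lambda|^2}.$$
Given a smooth solution and a point $X=(t,x)$, define $\Psi(X,\lambda)=E(t)$, where
\begin{equation}\label{transport}
E'(r)+\big(-A_0+v_1A_1+v_2A_2+iv_3\phi\big)(t-r,x+rv)\,E(r)=0,\qquad E(0)=I .
\end{equation}
For $|\lambda|=1$ this is parallel transport along a light ray from $X$ to the initial plane. Put $g(X)=\Psi(X,0)^{-1}$. Write $\p_\pm=\p_1\pm i\p_2$, and define $D_\pm$, $A_\pm$, $a_\pm$ in the same way. We shall see that
\begin{equation}\label{fields}
A_0-i\phi=-\p_tg\,g^{-1},\qquad A_+=g\,a_+g^{-1}-\p_+g\,g^{-1}.
\end{equation}
Since $A_\mu$ and $\phi$ are skew-Hermitian, $g$ and the data determine the whole solution. A gauge transform with $U(0,x)=I$ replaces $g$ by $Ug$, and exactly one such transform makes $g$ Hermitian and positive definite. We call this the \emph{polar gauge}. In this gauge, let $\Phi(x)$ be an invertible solution of $(\p_++a_+)\Phi=0$ on a disc, and let $h=\Phi^*g^2\Phi$. Then the fields \eqref{fields} solve \eqref{mono} over that disc if and only if $h$ solves Yang's equation
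\begin{equation}\label{yang}
\p_t(h^{-1}\p_th)=\p_+(h^{-1}\p_-h).
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $-\frac12<s<0$, and let $\Omega\subset\RR^{1+2}$ be any closed ball.
\begin{enumerate}
\item[(i)] Every smooth $f$ gives a unique global smooth solution of \eqref{mono} in the polar gauge. The map $f\mapsto\Psi$ extends to all $f\in C^s_\loc(\RR^2)$. For $0<\sigma<s+\frac12$ the extension is Lipschitz from bounded subsets of $C^s(\RR^2)$ into $C^\sigma(\Omega,C(\overline\DD))$, and $\Psi(t,x,\cdot)$ depends only on $f$ near the disc $|y-x|\leqslant|t|$.
\item[(ii)] If $s>-\frac14$ and $f\in C^s$, then $g\in H^\sigma_\loc(\RR^{1+2})$ for all $\sigma<1+2s$. The formulas \eqref{fields} define distributions $(A,\phi)$, which are the limits of the smooth solutions with data $P_{\leqslant N}f$, and \eqref{yang} holds in the sense of distributions.
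\end{enumerate}
\end{theorem}

No smallness or decay is assumed. By (i), if smooth data converge to $f$ in $C^{s'}_\loc$ for some $s'>-\frac12$, then the functions $\Psi$ converge locally uniformly, and the limit does not depend on the approximation. The range $s>-\frac12$ is optimal.

\begin{theorem}\label{sharp}
Suppose that $\mathfrak g$ is not abelian. There are smooth data $f^n$, supported in a fixed disc, such that $f^n\to0$ in $C^{-1/2}$, while $|\phi^n|$ is a nonzero function independent of $n$, and $g^n$ converges uniformly to a limit different from $I$.
\end{theorem}

The Wiener randomisation of any $H^s$ function belongs almost surely to $C^{s'}$ for all $s'<s$, see \cite{BOP}. So Theorem \ref{main} gives almost sure global well-posedness for randomised $H^s$ data whenever $s>-\frac12$. Part (ii) also applies when $a$ is sampled from the Yang--Mills measure on the torus, in the gauge constructed by Chevyrev \cite{Chevyrev}. The loss of half a derivative in (i) already occurs for the linear wave equation. For Gaussian data it disappears.

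\begin{theorem}\label{gauss}
Let $-\frac12<s\leqslant0$ and $f=\langle\nabla\rangle^{-1-s}\zeta$, where $\zeta$ is white noise on $\RR^2$ with values in $\mathfrak g^3$. For every $\sigma<1+s$, the solution given by Theorem \ref{main} almost surely has $g\in C^\sigma_\loc(\RR^{1+2})$ and satisfies \eqref{yang} in the sense of distributions. The smooth solutions $(A,\phi)$ with data $P_{\leqslant N}f$ converge to \eqref{fields} in probability in $C^{\sigma-1}_\loc(\RR^{1+2})$.
\end{theorem}

These data are almost surely not in $H^s_\loc$. Theorem \ref{main} also applies to Ward's equation for a map $J:\RR^{1+2}\to G$,
\begin{equation}\label{ward}
(\p_t-\p_1)\big(J^{-1}(\p_t+\p_1)J\big)=\p_2(J^{-1}\p_2J).
\end{equation}

\begin{corollary}\label{wardcor}
Let $\frac12<\alpha<1$. The solution map of \eqref{ward} extends, globally in time, from smooth data to all $(J,J^{-1}\p_tJ)|_{t=0}\in C^\alpha\times C^{\alpha-1}$. It is Lipschitz from bounded sets into $C^\sigma(\Omega)$ for $0<\sigma<\alpha-\frac12$. If $\alpha>\frac34$, then $J$ solves \eqref{ward} in the sense of distributions.
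\end{corollary}

The proofs use a nonlinear Poisson formula: $\Psi(X,\cdot)$ solves a single Cauchy--Riemann equation on the base of the light cone of $X$, with unitary boundary values. Its ingredients come from twistor theory. The equation is a version for Cauchy data of the Sparling equation \cite{Newman}. The use of positivity to exclude jumping lines is due to Mason \cite{Mason}, and it also appears in the work of Bohr and Paternain \cite{BP}. The boundary value problem is the simplest case of the one studied by Donaldson \cite{Donaldson}. The main new step is to solve this problem when the data are distributions. The difficulty is that the coefficient is the pullback of $f$ by the map $v$, which has a fold on the unit circle.

\begin{remark}
For general data with $-\frac12<s\leqslant-\frac14$, the solution in Theorem \ref{main} is the unique continuous extension of the smooth flow. We do not prove that the products in \eqref{fields} converge in that range. We also do not claim that $-\frac12$ is optimal for Gaussian data. The same exponent is the deterministic threshold for wave maps in one space dimension \cite{BLS}, and in both problems the obstruction is a L\'evy area.
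\end{remark}

\begin{remark}
There is no conflict with scaling, since the critical exponent on the H\"older scale is $-1$. Neither of the classes $H^{1/4+}$ and $C^{-1/2+}$ contains the other. The gauge matters for a global result: a pure gauge solution $\phi=0$, $A=U^{-1}dU$ is in the Lorenz gauge exactly when $U$ is a wave map, and wave maps into $SU(2)\supset S^2$ can blow up \cite{RS}.
\end{remark}

\subsection*{Notation}
We write $a\lesa b$ for $a\leqslant Cb$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The letters $N,K,L\geqslant1$ denote dyadic numbers. The $P_N$ are inhomogeneous Littlewood--Paley projections with nonnegative radial symbols, and $\|f\|_{C^s}=\sup_NN^s\|P_Nf\|_{L^\infty}$. For $0<s<1$ this is the usual H\"older norm. For $\lambda,\lambda'\in\DD$ we put $\rho=1-|\lambda|$ and $\rho'=1-|\lambda'|$. Constants may depend on $\Omega$ and on the exponents.

\section{Preliminaries}

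The system \eqref{mono} is equivalent to the operator identities
\begin{equation}\label{comm}
[D_0-i\phi,D_+]=0,\qquad [D_0-i\phi,D_0+i\phi]=[D_+,D_-],
\end{equation}
and the adjoint of the first is $[D_0+i\phi,D_-]=0$. By \eqref{transport} we have $(D_0-i\phi)g=0$ and $g(0,x)=I$. Hence $g^{-1}(D_0-i\phi)g=\p_t$ as operators. The first identity in \eqref{comm} then says that $g^{-1}D_+g$ is independent of $t$, which gives \eqref{fields}. Conjugation by $g\Phi$ turns $D_0-i\phi$, $D_+$, $D_0+i\phi$, $D_-$ into
$$\p_t,\qquad \p_+,\qquad \p_t+h^{-1}\p_th,\qquad \p_-+h^{-1}\p_-h,$$
so the second identity is \eqref{yang}. Finally $g$ takes values in $G\exp(i\mathfrak g)$, so polar decomposition gives the polar gauge.

Define a function on $\CC$, supported in $\overline\DD$, by
$$B_X[f](\lambda)=t\,1_\DD(\lambda)\big(a_1\db v_1+a_2\db v_2+i\phi_0\,\db v_3\big),$$
where the data are evaluated at $x+tv(\lambda)$.

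\begin{lemma}\label{poisson}
For a smooth solution in the polar gauge, $\Psi=\Psi(X,\cdot)$ solves, with $B=B_X[f]$,
\begin{equation}\label{bvp}
\db\Psi+B\Psi=0\ \text{ in }\DD,\qquad \Psi^*\Psi=I\ \text{ on }\p\DD,\qquad \Psi(0)>0.
\end{equation}
\end{lemma}

\begin{proof}
Add a variable $x_3$ on which nothing depends, and put $D_3=\p_3+i\phi$. By \eqref{comm}, the operators
$$D_0-D_3-\lambda D_-,\qquad D_+-\lambda(D_0+D_3)$$
commute. So the curvature of this complex connection vanishes on the span of the corresponding vectors $\ell_1,\ell_2$, which are holomorphic in $\lambda$. The vector
$$\nu(\lambda)=(-1,v_1,v_2,v_3)=-\frac{\ell_1-\bar\lambda\ell_2}{1+|\lambda|^2}$$
lies in this span, and so does $\db\nu$. Pull the connection back by $(r,\lambda)\mapsto(t,x,0)+r\nu(\lambda)$. The covariant derivatives $\nabla_r$ and $\nabla_{\bar\lambda}$ then commute. Equation \eqref{transport} says that $\nabla_rE=0$, and $\nabla_{\bar\lambda}E=0$ at $r=0$. Hence $\nabla_{\bar\lambda}E=0$ at $r=t$, which is the equation in \eqref{bvp}. For $|\lambda|=1$ the coefficient in \eqref{transport} is skew-Hermitian, so $\Psi$ is unitary.
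\end{proof}

We solve \eqref{bvp} in spaces of Besov--Morrey type, cf.\ \cite{KY}. For $q=1,2$ let
$$\|u\|_{M^q}=\sup_{z\in\CC,\ 0<r\leqslant1}\Big(\frac1r\int_{|\lambda-z|<r}|u|^q\Big)^{1/q},$$
and for $0<\ep<\frac12$ let
$$\|u\|_{Y^\ep}=\sup_KK^{\frac12+\ep}\|P_Ku\|_{M^2},\qquad \|B\|_{Z^\ep}=\sup_KK^{-\frac12+\ep}\|P_KB\|_{M^2}.$$
Note that $L^\infty\subset M^2\subset Z^\ep$. Let $Z^\ep_0$ be the space of matrix valued elements of $Z^\ep$ supported in $\overline\DD$. Part (i) of Theorem \ref{main} reduces to the next two results, which are proved in Section 3.

\begin{theorem}\label{solve}
Let $0<\ep<\ep'<\frac12$. There is a smooth map $\mathcal S$, from an open subset of $Z_0^\ep$ containing $Z_0^{\ep'}$ into $C^\ep(\overline\DD,GL(n,\CC))$, with the following properties.
\begin{enumerate}
\item[(a)] If $B$ is bounded, $\mathcal S(B)$ is the only continuous invertible solution of \eqref{bvp}.
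\item[(b)] On each bounded subset of $Z_0^{\ep'}$, the functions $\mathcal S(B)^{\pm1}$ and all derivatives of $\mathcal S$, taken with respect to the $Z^\ep$ norm, are bounded.
\item[(c)] For $B$ in such a set, $\Psi=\mathcal S(B)$ satisfies
\begin{equation}\label{haj}
|\Psi(\lambda)-\Psi(\lambda')|\leqslant|\lambda-\lambda'|^{\frac12}\big(\omega(\lambda)+\omega(\lambda')\big),\qquad\lambda,\lambda'\in\DD,
\end{equation}
for some $\omega$ with $\|\omega\|_{M^2}\lesa1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{fold}
Suppose that $\widehat u$ is supported where $\langle\xi\rangle\approx N$, and that $|u(y)|\leqslant\langle y\rangle$. Then for $0<\ep<\frac12$, $k\geqslant0$ and $X\in\Omega$,
$$\|\p_X^kB_X[u]\|_{Z^\ep}\lesa N^{k+\ep-\frac12}.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(i)]
First let $f\in C_0^\infty$. In the gauge $A_0=0$, \eqref{mono} is a semilinear symmetric hyperbolic system for $(A_1,A_2,\phi)$ with propagation speed one. It has a unique smooth local solution, which can be continued as long as it is bounded. Suppose that this solution exists for $0\leqslant t<T<\infty$. In the polar gauge, Lemma \ref{poisson} and Theorem \ref{solve}(a) give
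\begin{equation}\label{formula}
\Psi(X,\cdot)=\mathcal S(B_X[f]).
\end{equation}
The right side is smooth in $X$ on all of $\RR^{1+2}$. By \eqref{fields}, the solution in the polar gauge extends smoothly to $t=T$. We return to the gauge $A_0=0$ by solving a linear ODE in $t$, so the original solution also extends smoothly, and it can be continued. Negative times are treated in the same way. Finite speed of propagation then gives global solutions, and \eqref{formula}, for all smooth $f$.

Now let $f\in C^s$, and choose $0<\ep<\ep'<s+\frac12-\sigma$. Theorem \ref{fold} with $k=0,1$ gives
$$\|B_X[P_Nf]\|_{C^\sigma(\Omega,Z^{\ep'})}\lesa N^{\sigma+\ep'-\frac12-s}\|f\|_{C^s}.$$
So $B_X[f]=\sum_NB_X[P_Nf]$ defines a bounded linear map from $C^s$ to $C^\sigma(\Omega,Z_0^{\ep'})$. It agrees with the original definition for smooth $f$. We take \eqref{formula} as the definition of $\Psi$. The Lipschitz bound follows because the first two derivatives of $\mathcal S$ are bounded on balls of $Z_0^{\ep'}$. If $f$ vanishes near the disc $|y-x|\leqslant|t|$, then so do its mollifications by compactly supported kernels. These converge to $f$ in $C^{s'}$ for $s'<s$, so $B_X[f]=0$. This proves locality, and it extends the definition to $C^s_\loc$.
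\end{proof}

\begin{proof}[Proof of Corollary \ref{wardcor}, first part]
If $J$ solves \eqref{ward}, then
\begin{equation}\label{wardgauge}
A_0=A_1=\tfrac12J^{-1}(\p_t+\p_1)J,\qquad A_2=\phi=\tfrac12J^{-1}\p_2J
\end{equation}
solves \eqref{mono}. Conversely, take a smooth solution of \eqref{mono} whose data have this form, and pass to the gauge $A_0=A_1$. The identity $[D_0-D_1,D_2-\phi]=0$ propagates $A_2=\phi$. The identity $[D_0+D_1,D_2+\phi]=0$ produces $J$, and $F_{01}=D_2\phi$ is then \eqref{ward}. Solving \eqref{transport} for $\lambda=\pm1$ in the gauge \eqref{wardgauge} gives
$$J(t,x)=J(0,x-te_1)\,\Psi(X,-1)\Psi(X,1)^{-1}.$$
The product of the last two factors is the same in the polar gauge. Since $\alpha>\frac12$, multiplication is bounded from $C^\alpha\times C^{\alpha-1}$ to $C^{\alpha-1}$. So $f\in C^{\alpha-1}$ is a Lipschitz function of the data on bounded sets, and Theorem \ref{main}(i) applies.
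\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $b_1,b_2\in\mathfrak g$ with $[b_1,b_2]\neq0$ and a nonzero real $\chi\in C_0^\infty$. Let $a=\chi^2[b_1,b_2]\,dx_1$. Its curvature is not zero, so the solution with data $(a,0)$ has $\phi\not\equiv0$ and $g\not\equiv I$. Fix $n$ and let
$$S_N=\Big(\frac2{nN}\Big)^{\frac12}\chi(x)\big(b_1\cos Nx_1+b_2\sin Nx_1\big).$$
Then $\frac12[S_N,dS_N]=a/n$. Hence the gauge transform $e^{S_N}$ sends any fixed bounded connection $a'$ to
$$a'-dS_N-a/n+O_{L^\infty}(N^{-\frac12}).$$
Starting from $a$, apply $n$ such transforms in turn. Choose each frequency $N_j>N_{j-1}$ so large that the error and $\|S_{N_j}\|_{L^\infty}$ are at most $n^{-2}$. The result is $a^n=-\sum_jdS_{N_j}+O_{L^\infty}(n^{-1})$. Since
$$\|P_KdS_N\|_{L^\infty}\lesa n^{-\frac12}N^{\frac12}\min(K/N,N/K),$$
we get $\|a^n\|_{C^{-1/2}}\lesa n^{-1/2}$. The solution with data $f^n=(a^n,0)$ is obtained from the fixed one by a time independent gauge transform $U_n$ with $U_n\to I$ uniformly. Thus $|\phi^n|=|\phi|$ and $g^n=U_ngU_n^{-1}\to g$. The convergence is uniform on bounded time intervals.
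\end{proof}

\section{Cauchy--Riemann estimates}

The norms $M^q$ are translation invariant, so convolution with an integrable kernel is bounded on them. Clearly $\|uw\|_{M^1}\leqslant\|u\|_{M^2}\|w\|_{M^2}$. Covering the plane by discs of radius $1/K$ gives $\|P_Ku\|_{L^\infty}\lesa K^{1/q}\|u\|_{M^q}$. Since $\|u\|_{M^2}^2\leqslant\|u\|_{L^\infty}\|u\|_{M^1}$, it follows that
\begin{equation}\label{bern}
\|P_Ku\|_{M^2}\lesa K^{\frac12}\|u\|_{M^1}.
\end{equation}
It also follows that $Y^\ep\subset C^\ep$.

\begin{proof}[Proof of Theorem \ref{fold}]
The function $B_X[u]$ is a sum of terms $tw$, where $w=1_\DD\,m(\lambda)\,u(x+tv(\lambda))$ and $m$ is smooth. Its derivatives of order $k$ consist of terms of the same form containing $k$ derivatives of $u$, and terms without the factor $t$ containing $k-1$ derivatives of $u$. The latter are $O(N^{k-1})$ in $L^\infty$, which is enough. By Bernstein's inequality it suffices to treat $k=0$.

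Put $\Lambda=|t|N$. We claim that
\begin{equation}\label{foldest}
\|P_Kw\|_{M^2}\lesa\min(1,K/\Lambda)^{\frac12}.
\end{equation}
As $t$ is bounded, this gives $\|P_K(tw)\|_{M^2}\lesa\min(1,K/N)^{1/2}\leqslant(K/N)^{1/2-\ep}$, which is the theorem.

The claim is trivial if $K\gtrsim\Lambda$, so assume $K\ll\Lambda$. Let $\ell=\max(K/\Lambda,\Lambda^{-1/2})$. Using a smooth function of $\rho/\ell$, split $w=w_1+w_2$, with $w_1$ supported in $\rho\leqslant2\ell$ and $w_2$ in $\rho\geqslant\ell$. Then $\|w_1\|_{M^2}\lesa\ell^{1/2}$ and $\|w_1\|_{M^1}\lesa\ell$. The first bound gives \eqref{foldest} for $w_1$ when $\ell=K/\Lambda$. The second bound and \eqref{bern} give it when $\ell=\Lambda^{-1/2}$.

For $w_2$, use the frequency support of $u$ to write $u(x+ty)=\operatorname{div}_yV$, with $|V(y)|\lesa\Lambda^{-1}$ for $|y|\leqslant1$. The Jacobian matrix of $v$ has eigenvalues $2(1+|\lambda|^2)^{-1}$ and $2(1-|\lambda|^2)(1+|\lambda|^2)^{-2}$. So its inverse is $O(\rho^{-1})$, with gradient $O(\rho^{-2})$. By the chain rule $w_2=\operatorname{div}_\lambda w_3+w_4$, where
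$$|w_3|\lesa\Lambda^{-1}\rho^{-1}1_{\rho\geqslant\ell},\qquad|w_4|\lesa\Lambda^{-1}\rho^{-2}1_{\rho\geqslant\ell}.$$
Hence $\|w_3\|_{M^2}\lesa\Lambda^{-1}\ell^{-1/2}$ and $\|w_4\|_{M^1}\lesa\Lambda^{-1}\ell^{-1}$. By \eqref{bern},
\[\|P_Kw_2\|_{M^2}\lesa K\Lambda^{-1}\ell^{-\frac12}+K^{\frac12}\Lambda^{-1}\ell^{-1}\lesa(K/\Lambda)^{\frac12}.\qedhere\]
\end{proof}

Let $\mathcal C$ be convolution with $1/(\pi\lambda)$, so that $\db\mathcal C=I$.

\begin{lemma}\label{product}
Multiplication is bounded from $Y^\ep\times Y^\ep$ to $Y^\ep$ and from $Y^\ep\times Z^\ep$ to $Z^\ep$. It is associative, and it obeys the Leibniz rule. If $B\in Z^\ep$ is supported in a fixed disc, then $\|\mathcal CB\|_{Y^\ep}\lesa\|B\|_{Z^\ep}$.
\end{lemma}

\begin{proof}
Let $u\in Y^\ep$ and $B\in Z^\ep$ have norm one, and decompose $uB$ into paraproducts. The three types of interaction satisfy
\begin{align*}
\|P_{\ll K}u\,P_KB\|_{M^2}&\lesa\|u\|_{L^\infty}\|P_KB\|_{M^2}\lesa K^{\frac12-\ep},\\
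\|P_Ku\,P_{\ll K}B\|_{M^2}&\lesa K^{-\frac12-\ep}\|P_{\ll K}B\|_{L^\infty}\lesa K^{\frac12-2\ep},\\
\sum_{N\approx N'\gtrsim K}\|P_K(P_Nu\,P_{N'}B)\|_{M^2}&\lesa K^{\frac12}\sum_{N\gtrsim K}N^{-2\ep}\lesa K^{\frac12-2\ep}.
\end{align*}
The last line uses \eqref{bern}. For a product of two elements of $Y^\ep$, put the factor of lower frequency in $L^\infty$. Associativity and the Leibniz rule follow by approximation, since $P_{\leqslant K}$ converges to the identity after any decrease of $\ep$. For $K>1$ the kernel of $P_K\mathcal C$ has $L^1$ norm $O(K^{-1})$. The function $P_1\mathcal CB$ is bounded because $B$ has compact support.
\end{proof}

By a \emph{frame} for $B$ we mean a solution of $\db\Phi+B\Phi=0$ on $\CC$ with $\Phi,\Phi^{-1}\in Y^\ep_\loc$.

\begin{lemma}\label{frame}
Let $0<\ep<\ep'<\frac12$, and let $B\in Z^{\ep'}$ have compact support. Then $B$ has a frame $\Phi$. If $b$ is small in $Z^\ep$ and supported in a fixed disc, then $B+b$ has a frame $\Phi\Theta$, where $\Theta^{\pm1}\in Y^\ep$ depend analytically on $b$.
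\end{lemma}

\begin{proof}
Suppose first that $\beta$ is small in $Z^\ep$ and supported in a fixed disc. By Lemma \ref{product}, the equation $\Theta=I-\mathcal C(\beta\Theta)$ is solved by a Neumann series. The solution is analytic in $\beta$ and close to $I$ in the algebra $Y^\ep$, so it is a frame for $\beta$. Taking $\beta=\Phi^{-1}b\Phi$ proves the second statement.

For the first, let $\chi\in C_0^\infty$ equal one near the support of $B$, and write $B=\chi P_{\leqslant K}B+\chi P_{>K}B$. For large $K$ the second term is small in $Z^\ep$, so it has a frame $\Theta$. It remains to find a frame for the bounded function $b=\Theta^{-1}(\chi P_{\leqslant K}B)\Theta$. If $\Delta$ is a disc of radius $r$, then $\|1_\Delta b\|_{Z^\ep}\lesa r^{1/2}\|b\|_{L^\infty}$. So $b$ has a frame $\Phi_j$ on each disc of a covering of $\CC$ by small discs. The matrices $\Phi_j^{-1}\Phi_k$ are holomorphic by the Leibniz rule. Every holomorphic vector bundle on $\CC$ is trivial \cite[Theorem 30.4]{Forster}. Hence, after multiplying the $\Phi_j$ on the right by invertible holomorphic matrices, they agree on overlaps.
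\end{proof}

\begin{proof}[Proof of Theorem \ref{solve}]
We use the classical factorisation theorem \cite[Chapters II and V]{CG}: if $H\in C^\ep(\p\DD)$ is Hermitian and positive definite, then $H=F^*F$ on $\p\DD$, where $F^{\pm1}\in C^\ep(\overline\DD)$ are holomorphic in $\DD$. Locally $F$ can be chosen to depend smoothly on $H$. Indeed, after conjugation we may assume that $H$ is close to $I$. The derivative of $F\mapsto F^*F$ at $I$ is $F'\mapsto F'+F'^*$. Since the Hilbert transform is bounded on $C^\ep$, this is an isomorphism from holomorphic $F'$ with $F'(0)$ Hermitian onto Hermitian functions, and the inverse function theorem applies.

By Lemma \ref{frame}, the set of $B\in Z_0^\ep$ which have a frame is open and contains $Z_0^{\ep'}$. Given a frame $\Phi$, factorise $\Phi^*\Phi=F^*F$ on $\p\DD$ and set
$$\mathcal S(B)=\Phi F^{-1}U,$$
where the constant unitary matrix $U$ is chosen to make the value at $0$ positive. If $\Psi_1,\Psi_2$ are two such functions, then $\Psi_1^{-1}\Psi_2$ is holomorphic and invertible in $\DD$, continuous on $\overline\DD$, and unitary on $\p\DD$. By reflection it extends holomorphically to the sphere. It is therefore a unitary constant, and the normalisation at $0$ makes it $I$. So $\mathcal S$ is well defined, and the same argument proves (a). Smoothness follows from Lemma \ref{frame} and the previous paragraph.

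A closed ball of $Z_0^{\ep'}$ is compact in $Z_0^\ep$. Indeed, $P_{>K}B$ is uniformly small in $Z^\ep$ for large $K$, while $P_{\leqslant K}B$ lies in a bounded set of Schwartz functions. This gives (b). It also shows that on such a ball we can choose $\Phi$ bounded in $Y^\ep_\loc$ and $F^{-1}$ bounded in $C^\ep$.

It remains to check \eqref{haj} for these two factors. Let $u\in Y^\ep$ and $\omega_K=K^2\langle K\cdot\rangle^{-3}*|P_Ku|$. Then
$$|P_Ku(\lambda)-P_Ku(\lambda')|\lesa\min(1,K|\lambda-\lambda'|)\big(\omega_K(\lambda)+\omega_K(\lambda')\big),$$
so we can take a multiple of $\sum_KK^{1/2}\omega_K\in M^2$ for $\omega$. For $F^{-1}$, Cauchy's estimate gives $|\nabla F^{-1}|\lesa\rho^{\ep-1}$. Together with the $C^\ep$ bound, this gives \eqref{haj} with a multiple of $1_\DD\rho^{\ep-1/2}\in M^2$.
\end{proof}

\section{Energy estimates}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
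Let $g_N$ correspond to the data $P_{\leqslant N}f$. Applying part (i) with an exponent close to $-\frac12$ gives, for every $\delta>0$,
\begin{equation}\label{diff}
\|g_{2N}-g_N\|_{L^\infty(\Omega)}\lesa N^{-\frac12-s+\delta}.
\end{equation}
We claim that
\begin{equation}\label{energy}
\|\p_{t,x}g_N\|_{L^2(\Omega)}\lesa N^{-s}.
\end{equation}
Since $C^s\subset Z^{s+1/2}$, Lemma \ref{frame} applies to a cutoff of $\frac12a_+$. For large $N$ it gives invertible solutions of $(\p_++P_{\leqslant N}a_+)\Phi_N=0$ on any fixed large disc, which converge in $Y^\ep_\loc$ together with their inverses. They are smooth, and $\|\nabla\Phi_N\|_{L^2_\loc}\lesa N^{-s}$ by ellipticity. The functions $h=\Phi_N^*g_N^2\Phi_N$ solve \eqref{yang}. On compact sets they are bounded, positive and equicontinuous, uniformly in $N$.

Let $W_\mu=h^{-1}\p_\mu h$ and $e=\frac12\sum_\mu\tr W_\mu^2\approx|\p_{t,x}h|^2$. Equation \eqref{yang} reads $\p_tW_0=\p_1W_1+\p_2W_2+i[W_1,W_2]$, and hence
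\begin{equation}\label{enid}
\p_te-\sum_{j=1}^2\p_j\tr(W_0W_j)=i\tr\big(W_0[W_1,W_2]\big).
\end{equation}
The right side is the pullback by $h$ of the real closed three-form $\frac i3\tr(h^{-1}dh)^3$ on the positive matrices. On a small ball of matrices this form has a small primitive $\varpi$, and the right side of \eqref{enid} equals
$$\p_t\varpi(\p_1h,\p_2h)+\p_1\varpi(\p_2h,\p_th)+\p_2\varpi(\p_th,\p_1h).$$
By equicontinuity there is an $r>0$, independent of $N$, such that this applies on each truncated cone $|x-x_0|\leqslant4r-2|t-t_0|$, $|t-t_0|\leqslant r$, in the region considered. Integrate \eqref{enid} over such a cone. The lateral flux has a favourable sign because $\varpi$ is small, and we get
$$\int_{|x-x_0|\leqslant r}e(t)\,dx\leqslant2\int_{|x-x_0|\leqslant4r}e(t_0)\,dx,\qquad|t-t_0|\leqslant r.$$
At $t=0$ we have $h=\Phi_N^*\Phi_N$ and $\p_th=2i\Phi_N^*(P_{\leqslant N}\phi_0)\Phi_N$, so the local energy is $O(N^{-2s})$. A number of steps independent of $N$ now gives \eqref{energy}.

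Interpolating between \eqref{diff} and \eqref{energy}, we find that $g_N$ converges in $C^0\cap H^\sigma(\Omega)$ for $\sigma<1+2s$. Since $s>-\frac14$, we may take $\sigma$ slightly larger than $\frac12$. Then $\Phi_N$ also converges locally in $C^0\cap H^\sigma$, which is an algebra in which inversion is continuous. The products $u\,\p w$ and $u\,a$ are continuous, with values in distributions, for $u,w\in H^\sigma_\loc$ and $a\in H^{-1/2}_\loc$. So we can pass to the limit in \eqref{fields} and \eqref{yang}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{wardcor}, second part]
Mollify the data at scale $1/N$, and project the mollification of $J(0)$ back to $G$. The resulting solutions $J_N$ satisfy \eqref{diff} with $s=\alpha-1$. Equation \eqref{ward} differs from the wave map equation by the term $[J^{-1}\p_tJ,J^{-1}\p_1J]$, which is orthogonal to $J^{-1}\p_tJ$. So the usual local energy inequality holds, and $J_N$ satisfies \eqref{energy}. We conclude as above.
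\end{proof}

\section{Probabilistic estimates}

To prove Theorem \ref{gauss} we add the frequencies of the data one dyadic block at a time and apply It\^o's formula. We need the second variation of
$$p(B)=\Psi(0)\Psi(0)^*,\qquad\Psi=\mathcal S(B).$$
Note that $p(B_X[f])=g(X)^{-2}$.

\begin{lemma}\label{variation}
Let $B,b\in L^\infty(\DD)$, $\Psi=\mathcal S(B)$, $\beta=1_\DD\Psi^{-1}b\Psi$ and $u=\mathcal C\beta$. As $b\to0$,
$$p(B+b)=\Psi(0)\big\{I-u(0)-u(0)^*+Q(b)+O(\|b\|^3_{L^\infty})\big\}\Psi(0)^*,$$
where
$$Q(b)=u(0)u(0)^*+\mathcal C(\beta u)(0)+\mathcal C(\beta u)(0)^*+\frac1{2\pi}\int_{\p\DD}[u,u^*]\,d\theta.$$
\end{lemma}

\begin{proof}
Let $\Theta=I-u+\mathcal C(\beta u)-\dots$ be the frame for $\beta$, and let $\Theta^*\Theta=F^*F$ on $\p\DD$. Then $\mathcal S(B+b)$ equals $\Psi\Theta F^{-1}$ up to a unitary constant. So the expression in braces is $\Theta(0)(F(0)^*F(0))^{-1}\Theta(0)^*$. On $\p\DD$ the functions $u$ and $\mathcal C(\beta u)$ have only negative Fourier modes. We may therefore take $F=I-u^*+F_2+\dots$ on $\p\DD$, with $F_2$ quadratic in $b$. Averaging the quadratic terms of $\Theta^*\Theta=F^*F$ over $\p\DD$ shows that $F_2(0)+F_2(0)^*$ is the mean of $u^*u-uu^*$. The formula follows.
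\end{proof}

The next lemma contains the cancellation which Gaussian data have and the data of Theorem \ref{sharp} lack.

\begin{lemma}\label{drift}
Let $-\frac12<s\leqslant0$. Let $\eta$ be a $\mathfrak g^3$ valued Gaussian field, whose components in an orthonormal basis are independent and centred, with stationary covariance $c$ satisfying $|c(y)|\lesa N^{-2s}\langle Ny\rangle^{-10}$. Let $b=B_X[\eta]$ with $X\in\Omega$, and let $B\in L^\infty(\DD)$ be deterministic and lie in a bounded subset of $Z_0^{\ep'}$. Then for every $\delta>0$, uniformly in $B$,
$$\EE|u(0)|^2\lesa N^{-2-2s+\delta},\qquad|\EE\,Q(b)|\lesa N^{-1-s}.$$
\end{lemma}

\begin{proof}
We have $\beta=t\sum_j\eta_j(x+tv)\,G_j(\lambda)$, where $G_j=\Psi^{-1}m_j\Psi$ with $m_j$ smooth. By Theorem \ref{solve}, the $G_j$ are bounded and satisfy \eqref{haj}. The covariance $t^2c(tv(\lambda)-tv(\lambda'))$ is symmetric in $\lambda,\lambda'$. It is bounded by a multiple of $t^2N^{-2s}\kappa$, where
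$$\kappa(\lambda,\lambda')=\big\langle\Lambda|v(\lambda)-v(\lambda')|\big\rangle^{-10},\qquad\Lambda=\langle tN\rangle.$$
We need two estimates:
\begin{align}
\iint_{\DD\times\DD}\frac{\kappa}{|\lambda||\lambda'|}&\lesa\Lambda^{-2+\delta},\label{k1}\\
\int_\DD\frac{\kappa}{|\lambda-\lambda'|^{1/2}}\,d\lambda'&\lesa\Lambda^{-\frac32}(\rho+\Lambda^{-\frac12})^{-\frac12}.\label{k2}
\end{align}
In the variable $v$, the measure $d\lambda/|\lambda|$ has density comparable to $|v|^{-1}(1-|v|)^{-1/2}$. This lies in $L^q$ for every $q<2$, so \eqref{k1} follows from Young's inequality. If $|\lambda|\leqslant\frac12$, then $|v(\lambda)-v(\lambda')|\approx|\lambda-\lambda'|$ and \eqref{k2} is immediate. Otherwise, if $\theta$ is the angle between $\lambda$ and $\lambda'$,
$$|v(\lambda)-v(\lambda')|\gtrsim|\theta|+|\rho-\rho'|(\rho+\rho').$$
Put $\ell^{-1}=\Lambda\rho+\Lambda^{1/2}$ and integrate first in $\theta$. The left side of \eqref{k2} is then at most a multiple of
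$$\Lambda^{-1}\int|\rho-\rho'|^{-\frac12}\big\langle(\rho-\rho')/\ell\big\rangle^{-9}d\rho'\lesa\Lambda^{-1}\ell^{\frac12},$$
which proves \eqref{k2}.

The bound for $\EE|u(0)|^2$ follows from \eqref{k1}, and it also handles the first term of $Q$. Expanding $u$ in a Fourier series on $\p\DD$, the last term of $Q$ becomes
$$\frac1{\pi^2}\iint\frac{[\beta(\lambda),\beta(\lambda')^*]}{1-\lambda\bar\lambda'}.$$
Since $|1-\lambda\bar\lambda'|\geqslant\rho^{1/2}|\lambda-\lambda'|^{1/2}$, \eqref{k2} bounds its expectation by a multiple of $t^2N^{-2s}\Lambda^{-3/2}\log(2\Lambda)$.

Finally, $\EE\,\mathcal C(\beta u)(0)$ is a sum of integrals of the covariance against $GG'/\lambda(\lambda-\lambda')$, where $G=G_j(\lambda)$ and $G'=G_j(\lambda')$. As the covariance is symmetric, we may symmetrise this kernel:
$$\frac{GG'}{\lambda(\lambda-\lambda')}+\frac{G'G}{\lambda'(\lambda'-\lambda)}=\frac{[G,G'-G]}{\lambda(\lambda-\lambda')}-\frac{G'G}{\lambda\lambda'}.$$
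We use this identity when $|\lambda|\geqslant|\lambda'|$, and exchange the variables otherwise. By \eqref{haj}, the symmetrised kernel is at most a multiple of
$$\frac1{|\lambda-\lambda'|^{1/2}}\Big(\frac{\omega(\lambda)}{|\lambda|}+\frac{\omega(\lambda')}{|\lambda'|}\Big)+\frac1{|\lambda||\lambda'|}.$$
Since $\omega\in M^2$, we have $\int_\DD\omega/|\lambda|\lesa1$, and the Cauchy--Schwarz inequality gives $\int_\DD\omega\,(\rho+\Lambda^{-1/2})^{-1/2}\lesa\log(2\Lambda)$. So \eqref{k1} and \eqref{k2} give the same bound for this term as for the previous one. Altogether
$$|\EE\,Q(b)|\lesa t^2N^{-2s}\Lambda^{-\frac32}\log(2\Lambda)\lesa N^{-\frac32-2s}\log(2N)\lesa N^{-1-s},$$
where the last step uses $s>-\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
Let $g_L$ correspond to the data $P_{\leqslant L}f$. We show that for every $\sigma<1+s$ the norms $\|g_L\|_{C^\sigma(\Omega)}$ are bounded in probability, uniformly in $L$. This statement depends only on the law of $P_{\leqslant L}f$.

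Split the spectral density of $P_{\leqslant L}f$ using the symbols of the $P_N$. This realises its law as that of a finite sum $\sum_Nf_N(1)$. Here the $f_N(r)$, $0\leqslant r\leqslant1$, are independent Wiener processes with values in smooth fields at frequency $N$, and $f_N(1)$ is as in Lemma \ref{drift}, uniformly in $L$. Run these processes one after another, in order of increasing $N$, and consider their running sum.

Fix $s'\in(-\frac12,s)$ and $R>0$. Stop at the first time that
$$\sup_y\langle y\rangle^{-1}|f_N(r,y)|=RN^{-s'}$$
for the current block. By Gaussian moment bounds and the inequalities of Bernstein and Doob, the supremum of the left side over $r$ has expectation $O(N^{-s+\delta})$ for every $\delta>0$. So the probability of stopping is $O(R^{-1})$. From now on constants may depend on $R$, but not on $L$.

By Theorem \ref{fold}, the image of the stopped sum under $B_X$ stays in a bounded subset of $Z_0^{\ep'}$ for $\ep'<s'+\frac12$ and all $X\in\Omega$. Let $p_N(X)$ be the corresponding value of $p$ at the end of block $N$, and put $p_{1/2}=I$. Theorem \ref{fold}, Theorem \ref{solve}(b) and the chain rule give
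\begin{equation}\label{ck}
\|p_N\|_{C^k(\Omega)}\lesa N^k\qquad\text{for every }k.
\end{equation}
For fixed $X$, the image of the running sum under $B_X$ is a continuous martingale in the Hilbert space $H^2(\DD)\subset L^\infty(\DD)$, on which $p$ is smooth. So It\^o's formula applies \cite[Chapter 4]{DZ}. By Lemmas \ref{variation} and \ref{drift}, $p_N(X)-p_{N/2}(X)$ is the sum of a martingale increment with quadratic variation $O(N^{-2-2s+2\delta})$ and a drift of size $O(N^{-1-s})$. The Burkholder--Davis--Gundy inequality and Fubini's theorem give, for every finite $q\geqslant2$,
\begin{equation}\label{lq}
\EE\|p_N-p_{N/2}\|_{L^q(\Omega)}\lesa N^{-1-s+\delta}.
\end{equation}
Now use the interpolation inequality
$$\|w\|_{C^\sigma}\lesa\|w\|_{L^q}^{1-\vartheta}\|w\|_{C^k}^{\vartheta},\qquad\vartheta=\frac{\sigma+3/q}{k+3/q}.$$
If $k,q$ are large and $\delta$ is small, \eqref{ck} and \eqref{lq} give $\EE\|p_N-p_{N/2}\|_{C^\sigma(\Omega)}\lesa N^{-c}$ for some $c>0$. We sum over $N$. The matrices $p_N$ are uniformly positive by Theorem \ref{solve}(b), and $R$ is arbitrary. So $g_L$, which is the inverse square root of the final value of $p$ when no stopping occurs, is bounded in probability in $C^\sigma(\Omega)$.

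Almost surely $P_{\leqslant L}f\to f$ in $C^{s'}_\loc$, so $g_L\to g$ uniformly on $\Omega$ by Theorem \ref{main}(i). By interpolation, $g_L\to g$ in probability in $C^\sigma(\Omega)$ for every $\sigma<1+s$. We may take $\sigma>\frac12$. Then multiplication is bounded from $C^\sigma\times C^{\sigma-1}$ to $C^{\sigma-1}$, so the fields \eqref{fields} converge in $C^{\sigma-1}_\loc$. Along an almost surely convergent subsequence, we pass to the limit in \eqref{yang} as in Section 4.
\end{proof}

\end{document}
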